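# Probing the axion hair of stars with the orbit of Mercury

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ultralight axion that lowers the nucleon mass can be sourced by a star, which then carries long range hair. The orbital decay of pulsar–white dwarf binaries limits its decay constant to $f_a\lesssim10^{11}$ GeV, independently of the strength of the nucleon coupling. We show that the white dwarf hair assumed in this limit forces the Sun to have hair too. The solar field induces a charge on Mercury, even when no planet sources the axion, and the resulting force advances the perihelion. Explicit inequalities for the charges and the MESSENGER ranging result give $f_a<5.0\times10^{8}$ GeV if the companion of PSR J0348+0432 carries at least 90% of the saturated charge, and $f_a<5.1\times10^{7}$ GeV at 99%. These values are about 300 and 3000 times below the quoted binary limit. They exclude couplings far too weak to affect stellar structure.

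## 1. Introduction

The Standard Model has no particle that can account for dark matter (DM). Among the proposed additions are ultralight axions and axion like particles (ALPs), which are candidates for fuzzy DM. Such fields can also be probed without assuming any cosmic abundance. Hook and Huang [1] showed that dense matter can destabilize the axion vacuum, so that a star acquires a long range field. The mechanism is related to spontaneous scalarization [2].

Poddar, Mohanty and Jana [3] used the dipole radiation of this hair to obtain $f_a\lesssim1.66\times10^{11}$ GeV from PSR J0348+0432, for $m_a\ll10^{-19}$ eV. Poddar's summary [4] also gives a limit of order $10^7$ GeV under the much stronger assumption that the Earth has hair. The pulsar triple system reaches a level similar to the binary limit [5], and gravitational wave events probe larger $f_a$ [6].

For an axion coupled to gluons, the region in which the Sun or white dwarfs are sourced is excluded by nuclear physics and stellar structure [1,7]. The white dwarf argument extends to other scalars [8], but it needs a sizeable shift of the particle masses. For a weakly coupled ALP the shift is negligible, and the orbital limits are the ones that remain.

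In the following we improve these limits without assuming hair on any planet. The response of a body to a quadratically coupled field is known from studies of DM backgrounds [9,10], and orbital limits on $1/r^2$ potentials are standard [11]. Saturation of linearly coupled scalars is studied in [12]. Our contribution is to bound the solar charge from below using the white dwarf hair, and to let that charge supply the background for Mercury. We set $\hbar=c=1$.

## 2. Long range axion hair of a star

Let $\theta=a/f_a$, and let the nucleon mass be $m_N[1-s\,w(\theta)]$, with $s>0$ independent of composition. The static energy density is

$$
\tfrac12f_a^2(\nabla\theta)^2+(m_a^2f_a^2-s\rho)\,w(\theta),
$$

where $w(0)=0$ and

$$
h(\theta)\equiv w'(\theta)=\frac{\sin\theta}{\sqrt{1-\zeta\sin^2(\theta/2)}},\qquad0\le\zeta<1. \tag{1}
$$

This family contains the cosine potential ($\zeta=0$), the QCD potential ($\zeta\simeq0.9$) and, as $\zeta\to1$, the potential used in [1,3]. A gluon coupling gives $s\simeq0.014$. Here $s$ is a free parameter.

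The function $h$ is $\sin\theta$ times a factor that increases from 1 on $[0,\pi]$. It is also $2\sin(\theta/2)$ times a factor that decreases from 1. Hence

$$
\sin\theta\le h\le\min(\theta,2)\ \ \text{on }[0,\pi],\qquad\cos\theta\le h'\le1\ \ \text{on }[0,\pi/2]. \tag{2}
$$

The field equation is

$$
\nabla^2\theta=(m_a^2-4\pi GB\rho)\,h(\theta),\qquad B\equiv\frac{s}{4\pi Gf_a^2}=\frac{2sM_P^2}{f_a^2}, \tag{3}
$$

with $M_P=2.435\times10^{18}$ GeV. Whether a body has hair is controlled by $BC$, where $C=GM/R$ is its compactness.

As in [1,3], each star is in its spherical ground state and the field vanishes far away. This requires $m_a\gtrsim10^{-25}$ eV, so that other stars are negligible, and $m_a\gtrsim10^{-30}\sqrt B$ eV, so that interstellar gas is not sourced. No DM background is assumed. We neglect $m_a$ inside the bodies.

Replacing $\theta$ by $\min(|\theta|,\pi)$ cannot raise the energy, so $0\le\theta\le\pi$. Integrating Eq. (3) gives

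$$
-r^2\frac{d\theta}{dr}=BG\int_0^rh(\theta)\,dM,\qquad b\equiv BG\int_0^Rh(\theta)\,dM. \tag{4}
$$

The exterior field is $\theta=b\,e^{-m_ar}/r$, and the axion charge is $4\pi f_ab$. Equation (4) implies $\theta\le b/r$ everywhere. Since $\theta(R)\le\pi$, the fraction

$$
x=\frac{b}{\pi R}
$$

is at most 1. The binary limit [3] treats the field as saturated throughout the white dwarf, which corresponds to $x\to1$.

## 3. Lower bound on the coupling from the hair of white dwarfs

If the density does not increase outwards, the enclosed mass obeys $M(r)\ge Mr^3/R^3$. With $h\le2$, Eq. (4) then gives

$$
-r^2\frac{d\theta}{dr}\ge b-2BGM\Big(1-\frac{r^3}{R^3}\Big).
$$

Integrating inwards from $\theta(R)=\pi x$ to $r=yR$, we find

$$
\pi\ge\theta(yR)\ge\frac{\pi x}{y}-BC\,\frac{(1-y)^2(2+y)}{y}.
$$

For $1/2<x<1$ we choose $y=2x-1$ and obtain

$$
BC\ge\frac{\pi}{4(1-x)(1+2x)}. \tag{5}
$$

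No white dwarf model enters this inequality.

The companion of PSR J0348+0432 has $M=0.172M_\odot$ and $R=0.065R_\odot$ [3], so $C=5.6\times10^{-6}$. Therefore

$$
B\ge5.0\times10^5\quad(x\ge0.9),\qquad B\ge4.7\times10^6\quad(x\ge0.99). \tag{6}
$$

The Sun has $C_\odot=2.1225\times10^{-6}$, which is smaller by only a factor of 2.6. The next section shows that these couplings give it a large charge.

## 4. Lower bound on the axion charge of the Sun

Let $\theta>0$ solve Eq. (3), and take $\psi=\min(1,r_1/r)$ for any $r_1>0$. An integration by parts gives Picone's identity,

$$
0\le\int\theta^2\Big|\nabla\frac{\psi}{\theta}\Big|^2d^3x=\int|\nabla\psi|^2d^3x+\int\psi^2\,\frac{\nabla^2\theta}{\theta}\,d^3x.
$$

The surface term falls as $1/r$, and the first integral on the right equals $4\pi r_1$.

Define $j(t)=\sin t/t$ for $0\le t<\pi$, and $j(t)=0$ for $t\ge\pi$. This function is non-increasing. Equation (2) and $\theta\le b/r$ give $h(\theta)/\theta\ge j(b/r)$, so

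$$
r_1\ge BG\int j(b/r)\,\min\Big(1,\frac{r_1^2}{r^2}\Big)\,dM. \tag{7}
$$

If the ground state is $\theta=0$, its stability gives the same inequality with $b=0$.

We divide the Sun into shells $[r_i^-,r_i^+]$ and take the least favourable edge in each factor. Table 1 lists the shell masses of a standard solar model [13], rounded down. Omitting the remaining mass only weakens the bound.

| $r/R_\odot$ | 0.1–0.2 | 0.2–0.3 | 0.3–0.4 | 0.4–0.5 | 0.5–0.6 | 0.6–0.7 | 0.7–0.8 | 0.8–0.9 |
|---|---|---|---|---|---|---|---|---|
| $\Delta M_i/M_\odot$ | 0.25 | 0.26 | 0.17 | 0.09 | 0.05 | 0.027 | 0.015 | 0.007 |

**Table 1.** Lower values for the masses of the solar shells.

In solar units, Eq. (7) implies

$$
BC_\odot\,S(b_\odot,r_1)\le1,\qquad S(b,r_1)=\frac1{r_1}\sum_i\Delta M_i\;j\Big(\frac{b}{r_i^-}\Big)\min\Big[1,\Big(\frac{r_1}{r_i^+}\Big)^2\Big]. \tag{8}
$$

The sum is non-increasing in $b$. Any pair $(b_*,r_1)$ with $BC_\odot S(b_*,r_1)>1$ therefore proves that $b_\odot>b_*$, for that $B$ and for every larger one.

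Since $S(0,0.3)=2.19$, the Sun has hair for all $B>2.2\times10^5$. For $b_*=0.31$ and $r_1=0.3$, the eight terms of the sum are

$$
0.003,\ 0.168,\ 0.079,\ 0.029,\ 0.012,\ 0.005,\ 0.002,\ 0.001,
$$

so $S=0.997$. At $B=5.0\times10^5$ this gives $BC_\odot S=1.06$, and hence $b_\odot>0.31R_\odot$. Further values are given in Table 2.

## 5. Constraints on ultralight axions from the perihelion precession of Mercury

Ranging to MESSENGER, combined with the Cassini value of $\gamma$ and fitted together with the solar quadrupole moment, gives the post-Newtonian parameter [14]

$$
\beta-1=(-2.7\pm3.9)\times10^{-5}. \tag{9}
$$

At $2\sigma$, $1-\beta<1.05\times10^{-4}$. We compute the axion contribution for $B\le4\times10^9$. Larger couplings are treated in Section 6.

**Induced charge.** Mercury lies in the solar field $\theta_0=b_\odot e^{-m_ar}/r$. Even at perihelion, $\theta_0\le\pi R_\odot/r<0.048$. Inside the planet,

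$$
\theta(\mathbf x)=\theta_0+BG\int\frac{h(\theta')\,dM'}{|\mathbf x-\mathbf x'|}. \tag{10}
$$

Let $\Phi$ be the maximum of Mercury's Newtonian potential. For given mass and maximum density, $\Phi$ is largest for a uniform ball, so $\Phi\le\frac32C(\rho_{\max}/\bar\rho)^{1/3}$. With $C=1.0\times10^{-10}$ and $\rho_{\max}<2\bar\rho$, we have $\Phi<2\times10^{-10}$ and $B\Phi<0.8$.

Using $|h|\le|\theta|$ in Eq. (10) gives $|\theta|\le\theta_0/(1-B\Phi)<0.24$. By Eq. (2), $0.97<h'\le1$ throughout the planet.

We now differentiate Eq. (10) with respect to $\theta_0$. The Neumann series for $\partial\theta/\partial\theta_0$ converges because $B\Phi<1$, and all its terms are positive. Hence $\partial\theta/\partial\theta_0\ge1$. The charge $b_p$ of a planet of mass $M_p$, defined as in Eq. (4), therefore obeys

$$
\frac{db_p}{d\theta_0}\ge0.97\,BGM_p,\qquad b_p\ge0.97\,BGM_p\,\theta_0. \tag{11}
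$$

**Precession.** The self-field exerts no net force, so the force on the planet is

$$
\mathbf F=s\int h(\theta)\,\nabla\theta\,dM=4\pi f_a^2\,b_p\nabla\theta_0.
$$

Write the extra inward acceleration as $P/r^2$, and set $z=m_ar$ and $u=1/r$. Then

$$
P=\frac{4\pi f_a^2}{M_p}\,b_p\,b_\odot(1+z)e^{-z},
$$

$$
\frac{dP}{du}=\frac{4\pi f_a^2\,b_\odot}{M_p}\Big[\frac{db_p}{d\theta_0}\,b_\odot(1+z)^2e^{-2z}+b_p\,r\,z^2e^{-z}\Big].
$$

Equation (11) and $4\pi Gf_a^2B=s$ give

$$
\frac{dP}{du}\ge0.97\,s\,b_\odot^2F(z),\qquad F(z)=(1+2z+2z^2)e^{-2z}. \tag{12}
$$

The function $F$ is decreasing, since $F'=-4z^2e^{-2z}$.

For an orbit $u=(1+e\cos\phi)/p$, the advance per revolution to first order in $P$ is

$$
\Delta\omega=\frac{1}{GM_\odot e}\int_0^{2\pi}P\cos\phi\,d\phi=\frac{1}{GM_\odot p}\int_0^{2\pi}\frac{dP}{du}\sin^2\phi\,d\phi\ \ge\ \frac{0.97\,\pi s\,b_\odot^2F_A}{GM_\odot p}. \tag{13}
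$$

Here $F_A$ is the value of $F$ at aphelion. The result holds for any eccentricity.

For $z\ll1$ the extra acceleration is essentially $s\,b_\odot^2/r^3$. This has the same form as the post-Newtonian term $2(1-\beta)(GM_\odot)^2/r^3$, and the axion does not change $\gamma$. Equation (9) therefore applies directly. The $\beta$ term contributes $2\pi(1-\beta)GM_\odot/p$ to $\Delta\omega$, so

$$
1-\beta\ \ge\ \frac{0.97\,s\,b_\odot^2F_A}{2(GM_\odot)^2}. \tag{14}
$$

Three effects have been left out, and all are small:

- The field of Mercury at the Sun is below $10^{-5}$.
- The gravity of the axion field is suppressed relative to the direct force by $1/B$.
- Another planet, at orbital radius $a_k$, has $|b_k|\le\pi R_k$. Averaged over its orbit, its field changes $dP/du$ by a fraction $(b_k/2b_\odot)(r/a_k)^3$ at leading order in $r/a_k$. The largest effect comes from Venus, which has hair only for $B\gtrsim10^9$. It is at most about 1%.

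**Result.** Equations (9) and (14) give a coefficient $9.75\times10^{-16}$ in the limit on $s$, which we round up to cover these effects. With Eq. (3),

$$
\boxed{\ s<\frac{1.0\times10^{-15}}{F_A}\Big(\frac{R_\odot}{b_\odot}\Big)^2,\qquad f_a<\frac{1.09\times10^{11}\ \text{GeV}}{\sqrt{BF_A}}\,\frac{R_\odot}{b_\odot}.\ } \tag{15}
$$

Inserting the charges from Eq. (8) gives Table 2. By Eq. (6), the second and fourth rows apply when the white dwarf hair is at least 90% and 99% saturated.

| $B\ge$ | $r_1/R_\odot$ | $b_*/R_\odot$ | $BC_\odot S$ | $s<$ | $f_a$ (GeV) $<$ |
|---|---|---|---|---|---|
| $3.0\times10^5$ | 0.3 | 0.18 | 1.07 | $3.1\times10^{-14}$ | $1.2\times10^9$ |
| $5.0\times10^5$ | 0.3 | 0.31 | 1.06 | $1.1\times10^{-14}$ | $5.0\times10^8$ |
| $1.0\times10^6$ | 0.4 | 0.55 | 1.05 | $3.4\times10^{-15}$ | $2.0\times10^8$ |
| $4.6\times10^6$ | 0.6 | 1.0 | 1.05 | $1.0\times10^{-15}$ | $5.1\times10^7$ |
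| $1.0\times10^8$ | 0.8 | 1.9 | 1.04 | $2.8\times10^{-16}$ | $5.8\times10^6$ |

**Table 2.** Summary of the $2\sigma$ upper bounds for $m_a\le10^{-19}$ eV and any $\zeta$. Together with Section 6, each row holds for all larger $B$ up to $10^{22}$.

The bounds extend to masses that the binaries cannot radiate. The factor $F_A^{-1/2}$ is 1.02 at $m_a=10^{-18}$ eV and 6.0 at $10^{-17}$ eV. In the latter case the force no longer has the post-Newtonian shape, and we read Eq. (9) as a limit on the secular advance. The mass changes Eq. (8) by a fraction of order $m_ar_1<3\%$, which is within the margins in Table 2.

## 6. Constraints at large coupling from Earth satellites

For $B>4\times10^9$ Mercury may source the axion itself, and Eq. (11) can fail. A simple satellite comparison shows that this does not reopen the excluded region.

The Earth has $C_\oplus=6.96\times10^{-10}$, and 67% of its mass lies beyond $0.546R_\oplus$ [15]. In the ground state its field has the sign of the solar field, which adds at most 0.015 to $\theta$. We apply Eq. (7) with $r_1=R_\oplus$. A charge $b_\oplus\le0.9R_\oplus$ would require

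$$
1\ge BC_\oplus\times0.67\times j(1.67)>1.1,
$$

which is impossible. Thus $0.9<b_\oplus/R_\oplus\le\pi$.

Artificial satellites have $\Phi\sim10^{-24}$ and act as test bodies for $B\le10^{22}$. At radius $r$ they see an effective $GM_\oplus$ increased by $s\,b_\oplus h(\theta(r))$. LAGEOS orbits at $1.93R_\oplus$ and the GPS satellites at $4.17R_\oplus$. Let $\theta_L$ and $\theta_G$ be the fields at these radii.

Because $h/\sin\theta$ increases from 1, we have $h(\theta_L)-h(\theta_G)\ge\sin\theta_L-\sin\theta_G$. The right side exceeds 0.23 over the allowed range of $b_\oplus$, with its minimum at $b_\oplus=0.9R_\oplus$. The two orbits therefore give values of $GM_\oplus$ that differ by

$$
\frac{\delta(GM_\oplus)}{GM_\oplus}>\frac{0.2\,s}{C_\oplus}. \tag{16}
$$

GPS orbits computed with the LAGEOS value of $GM_\oplus$ agree with laser ranges to a few centimetres [16]. We allow a radial offset as large as 27 cm, which by Kepler's third law means $\delta(GM_\oplus)/GM_\oplus<3\times10^{-8}$. This gives

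$$
s<1.05\times10^{-16},\qquad f_a<5.6\times10^5\ \text{GeV}\qquad(4\times10^9\le B\le10^{22}),
$$

which is below every entry in Table 2.

For $B>10^{22}$, positivity of the nucleon mass requires $s<1/2$, and Eq. (3) alone gives $f_a<2.5\times10^7$ GeV. The limits of $5.0\times10^8$ GeV and $5.1\times10^7$ GeV therefore hold for all couplings allowed by Eq. (6).

## 7. Comparison with earlier constraints

If the companion of PSR J0348+0432 has at least 90% of the saturated charge, the limit on $f_a$ falls from $1.66\times10^{11}$ GeV to $5.0\times10^8$ GeV. The force and radiation formulas of [3,5] use $b\simeq R$. With the saturated value $b=\pi R$, their limits become a few times $10^{10}$ GeV. Our bound is still lower by a factor of roughly 50 to 100, and by a further factor of ten at 99% saturation.

The last row of Table 2 also goes below the $10^7$ GeV limit of [4]. It does so at a coupling 40 times weaker than Eq. (5) requires for 90% saturated hair on the Earth.

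At $B=10^6$ the newly excluded interval is $3\times10^{-15}\lesssim s\lesssim10^{-9}$. This corresponds to nucleon mass shifts between several $\mu$eV and a few eV. Such shifts are far below the keV scale of the thermal and gravitational energies per nucleon, so the stellar arguments of [1,7,8] do not reach them.

There are two limits to the improvement. We claim no new exclusion for the gluon-coupled axion, since the region covered here was already ruled out in that case [1,7]. Our bounds also do not apply when the Sun has no hair. Compact binaries remain the relevant probe there, and the hair of the J0348+0432 companion is then unsaturated.
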